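\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\NIPn}{\texorpdfstring{NIP$_{\!n}$}{NIPn}}
\newcommand{\IPn}{IP$_{\!n}$}
\newcommand{\fm}{\mathfrak m}
\newcommand{\RV}{\mathrm{RV}}
\DeclareMathOperator{\ac}{ac}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\NIPn{} without CHIPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boissonneau's classification of \NIPn{} henselian valued fields. Transfer from the residue field is deduced from relative quantifier elimination by linear algebra on finite boxes, without indiscernibles and without the CHIPS conditions.
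\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the following theorem of Boissonneau \cite[Thm.~1.1]{Chips}. The integer $n\geq1$ is fixed throughout.

\begin{thm}\label{main}
A henselian valued field $(K,v)$ is \NIPn{} if and only if
\begin{enumerate}
\item its residue field $k$ is \NIPn{}, and
\item one of the following holds:
\begin{enumerate}
\item $(K,v)$ has equal characteristic, and is trivially valued or SAMK;
\item the characteristic is $(0,p)$, the coarsening $v_p$ is finitely ramified, and $(k_p,\overline v)$ is as in (a);
\item the characteristic is $(0,p)$ and $(k_0,\overline v)$ is AMK.
\end{enumerate}
\end{enumerate}
\end{thm}

The terminology is recalled in Section~\ref{notations}. The harder direction is the transfer statement, that (1) and (2) imply \NIPn{}, and this is where our argument is new. The other direction comes from \cite{AS}. We include a short proof of it, so that no result on \NIPn{} fields is assumed.

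\subsection{Earlier transfer theorems}

For $n=1$, transfer is due to Delon \cite{Delon} in equicharacteristic $0$. B\'elair \cite{Belair} treated AMK fields of positive characteristic and unramified fields with perfect residue field. Jahnke and Simon \cite{JS}, adapting work of Chernikov and Hils \cite{ChHils}, derived transfer from two conditions: stable embeddedness of the residue field and value group, and control of the types that generate immediate extensions. Anscombe and Jahnke \cite{AJ} then proved Theorem~\ref{main} for $n=1$. Soto Moreno \cite{SM2} recently repaired the SAMK step of these arguments, working with $\lambda$-functions.

The proof in \cite{Chips}, the only one we know for general $n$, extends the two conditions to $n$ variables under the name CHIPS. It needs indiscernibles indexed by random hypergraphs, a strengthening of stable embeddedness, an array extension lemma iterated $\omega$ times, and a separate theorem on expansions of the residue field.

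None of these is used below. From the model theory of valued fields we take relative quantifier elimination (Fact~\ref{QE}), which makes no reference to \NIPn{}. The rest of the transfer rests on three elementary lemmas, each a variant of a classical device. Lemma~\ref{test} is an Erd\H{o}s-style union bound, Lemma~\ref{basis} is the choice of a basis of maximal determinant, as for Auerbach bases, and Lemma~\ref{sunflower} is a sunflower argument. Other finitary criteria for \NIPn{} appear in \cite{CPT,CH3}. The Composition Lemma of \cite{CH3,ChHe} also concerns functions substituted into a tame relation, but it multiplies $n$ by their arity, whereas we need to keep $n$.

\subsection{Heuristic}

By quantifier elimination, a formula typically depends only on the leading terms of some polynomials $P(x_0,\dots,x_n)$. Such a polynomial is a sum of products $\ell_0(x_0)\cdots\ell_n(x_n)$. If this sum has no cancellation, its leading term can be computed in the residue field and value group from the leading terms of the $\ell_s(x_s)$. Each of these depends on one variable only, so an \IPn{} pattern upstairs gives one downstairs.

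Cancellation does occur. But every finite box has a sub-box of polynomial size on which a change of basis removes it, and such a sub-box of a random hypergraph still contains all small hypergraphs. Imperfect fields are handled in the same way, by choosing $p$-independent coordinates on a sub-box.

\subsection{Notations}\label{notations}

A valued field $(K,v)$ has valuation ring $\mathcal O$, maximal ideal $\fm$, residue field $k$ and value group $\Gamma$. If $w$ is a coarsening of $v$, then $\overline v$ is the valuation induced on its residue field $k_w$.

In characteristic $(0,p)$, let $\Delta_0$ be the least convex subgroup of $\Gamma$ containing $v(p)$, and $\Delta_p$ the greatest one omitting it. The corresponding coarsenings are $v_0$ and $v_p$, with residue fields $k_0$ and $k_p$ of characteristic $0$ and $p$. The group $\Delta_0/\Delta_p$ is archimedean. We call $v$ \emph{finitely ramified} if $[0,v(p)]$ is finite.

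A field is \emph{(separably) $p$-closed} if it has no finite (separable) extension of degree divisible by $p$. A valued field is \emph{Kaplansky} if its residue characteristic is $0$, or if it is $p>0$, $\Gamma$ is $p$-divisible and $k$ is $p$-closed (see also Remark~\ref{convention}). It is \emph{(S)AMK} if moreover it has no proper immediate (separable) algebraic extension.

In characteristic $p$, a tuple $b\in F^e$ is \emph{$p$-independent} if the monomials $b^\mu$, $\mu\in\{0,\dots,p-1\}^e$, are linearly independent over $F^p$. This is independence in the pregeometry $B\mapsto F^p(B)$. For such $b$, each $w\in F^p(b)$ is uniquely of the form $\sum_\mu w_\mu^pb^\mu$, and we call the $w_\mu\in F$ its \emph{coordinates}. The \emph{$\lambda$-functions} are given by $\lambda_\mu(w;b)=w_\mu$ in this situation, and are $0$ otherwise.

\section{What we need about \NIPn{} theories}

\subsection{The \texorpdfstring{$n$}{n}-independence property}

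\begin{dfn}
A relation $\phi\subseteq X_0\times\dots\times X_n$ \emph{realizes} $E\subseteq[N]^{n+1}$ if there are $a^s_i\in X_s$ with
\[
\phi(a^0_{i_0},\dots,a^n_{i_n})\iff(i_0,\dots,i_n)\in E .
\]
It has \emph{\IPn{}} if it realizes every such $E$, for every $N$. A formula is \emph{\NIPn{}} if no distribution of its variables into $n+1$ groups gives a relation with \IPn{}. A structure is \NIPn{} if all its formulas are.
\end{dfn}

By compactness this is the usual notion: realizing every $E$ amounts to cutting out all subsets of arbitrarily large $n$-dimensional grids by varying $x_0$. If $\phi$ has \IPn{}, the elements $a^s_1,\dots,a^s_N$ can be taken distinct, by first enlarging $E$ so that its slices in each direction are distinct.

Being \NIPn{} depends only on the theory, follows from NIP, and is preserved by interpretations with parameters. Boolean combinations of \NIPn{} formulas are \NIPn{} \cite{CPT}, so a disjoint union of two \NIPn{} structures is \NIPn{}. Ordered abelian groups are NIP \cite{GS}.

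\subsection{A test on sub-boxes}

A \emph{box of side $N$} is a product $A_0\times\dots\times A_n$ with $A_s\subseteq X_s$ and $|A_s|=N$. A tuple-valued function on a box is \emph{split} if each of its components depends on at most one of $x_0,\dots,x_n$. It need not be definable. A property holds \emph{on large sub-boxes} if there is an integer $c$ such that, for all $M\geq2$, every box of side $M^c$ contains a box of side $M$ with that property.

\begin{lem}\label{test}
Let $\phi\subseteq X_0\times\dots\times X_n$, and let $\Theta$ be a finite set of \NIPn{} formulas of some structure. Suppose that on large sub-boxes
\[
\phi(x)\iff\theta(f(x))
\]
for some $\theta\in\Theta$ and some split function $f$, both depending on the sub-box. Then $\phi$ does not have \IPn{}.
\end{lem}

\begin{proof}
There are finitely many $\theta\in\Theta$ and finitely many distributions of their variables, and each fails to realize some hypergraph. Placing these hypergraphs side by side gives one $H\subseteq[h]^{n+1}$ that none of them realizes.

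Let $M$ be a multiple of $h$, put $N=M^c$, and choose $E\subseteq[N]^{n+1}$ uniformly at random. A sub-box of side $M$ splits into $(M/h)^{n+1}$ disjoint boxes of side $h$. These are copies of $H$ independently, each with probability at least $2^{-h^{n+1}}$. So the probability that some sub-box of side $M$ contains no copy of $H$ is at most
\[
M^{c(n+1)M}\bigl(1-2^{-h^{n+1}}\bigr)^{(M/h)^{n+1}}.
\]
As $n\geq1$, this is less than $1$ for large $M$. Fix $E$ in which every sub-box of side $M$ contains $H$. If $\phi$ realized $E$ on a box, the hypothesis would make some $\theta\in\Theta$ realize $H$.
\end{proof}

\section{\NIPn{} transfer}

\subsection{Sums without cancellation}

Let $(K,v)$ be any valued field. A sum $\sum_ju_j$ has \emph{no cancellation} if $v(\sum_ju_j)=\min_jv(u_j)$.

\begin{lem}\label{basis}
Let $V$ be a space of polynomials over $K$, let $L\subseteq V$ be a finite spanning set, and let $a$ be a point. There is a basis $\ell_1,\dots,\ell_d\in L$ of $V$ such that, for every $\ell=\sum_j\alpha_j\ell_j$ in $L$, the sum $\sum_j\alpha_j\ell_j(a)$ has no cancellation.
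\end{lem}

\begin{proof}
Among the bases contained in $L$, consider those with the most members vanishing at $a$. Of these, choose one minimizing
\[
v\bigl(\det(\ell_1,\dots,\ell_d)\bigr)-\sum_{\ell_j(a)\neq0}v(\ell_j(a)),
\]
the determinant being taken in a fixed basis of $V$. Suppose $\alpha_j\ell_j(a)\neq0$. Replacing $\ell_j$ by $\ell$ gives another basis and multiplies the determinant by $\alpha_j$. The first choice forces $\ell(a)\neq0$. The second then gives $v(\alpha_j)+v(\ell_j(a))-v(\ell(a))\geq0$. So no term has smaller value than the sum.
\end{proof}

\begin{prop}\label{nocancel}
For $s\leq n$, let $V_s$ be a finite-dimensional space of polynomials over $K$ in the tuple $x_s$. Let $P_1,\dots,P_l\in V_0\otimes\dots\otimes V_n$. On large sub-boxes there are bases $(\ell_{s,j})_j$ of the $V_s$ for which the expansions
\[
P_i(x)=\sum_{j_0,\dots,j_n}\alpha_{i,j_0,\dots,j_n}\,\ell_{0,j_0}(x_0)\cdots\ell_{n,j_n}(x_n)
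\]
have no cancellation at any point of the sub-box. The exponent $c$ depends only on $l$ and the dimensions of the $V_s$.
\end{prop}

\begin{proof}
We use induction on the number of factors. With no factors the $P_i$ are constants and there is nothing to prove. Let $d=\dim V_n$, and let $c'$ be the exponent for $ld$ elements of $V_0\otimes\dots\otimes V_{n-1}$.

Shrink $A_0,\dots,A_{n-1}$ to size $M^{c'}$. Let $L$ consist of a basis of $V_n$ and all the polynomials $P_i(a_0,\dots,a_{n-1},x_n)$ with $a_s\in A_s$. Then $|L|\leq d+lM^{nc'}$, so for a suitable $c$ we have $|A_n|=M^c\geq M|L|^d$. Lemma~\ref{basis} assigns to each point of $A_n$ one of at most $|L|^d$ bases. Keep $M$ points with the same basis $(\ell_{n,j})_j$, and write
\[
P_i=\sum_jP_{ij}(x_0,\dots,x_{n-1})\,\ell_{n,j}(x_n).
\]
These sums have no cancellation on what remains of the box. Now apply the induction hypothesis to the $ld$ polynomials $P_{ij}$.
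\end{proof}

\subsection{Transfer for leading terms}

Our hypotheses on $(K,v)$ are first-order, and an $\aleph_1$-saturated valued field has a cross-section \cite[\S3.3]{ADH}. In proving transfer we may therefore fix a homomorphism $\gamma\mapsto t^\gamma$ from $\Gamma$ to $K^\times$ with $v(t^\gamma)=\gamma$.

Let $m\geq1$ be nonzero in $K$ and such that $[0,v(m)]$ is finite. This allows $m=1$ always, and every $m$ if $v$ is finitely ramified or of equicharacteristic $0$. Put $R_m=\mathcal O/m\fm$, so that $R_1=k$, and write $[u]$ for the class of $u$ in $R_m$. Define
\[
\ac_m(u)=[t^{-v(u)}u],\qquad\rho_m(u)=(\ac_m(u),v(u)),\qquad\rho_m(0)=(0,\infty).
\]
Let $S_m$ be the disjoint union of the ordered group $\Gamma$, with $\infty$ added, and the ring $R_m$. If $k$ has additional structure, we regard it as part of $R_m$. Then $S_m$ is \NIPn{} as soon as $R_m$ is.

The map $\rho_m$ is multiplicative. For nonzero $u_j$ and $\gamma=\min_jv(u_j)$ we have
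\begin{equation}\label{sum}
\Bigl[t^{-\gamma}\sum_ju_j\Bigr]=\sum_j\ac_m(u_j)\,\bigl[t^{v(u_j)-\gamma}\bigr].
\end{equation}
The function $\delta\mapsto[t^\delta]$, for $\delta\geq0$, vanishes outside the finite set $[0,v(m)]$. It is thus definable in $S_m$ with parameters. Hence, \emph{for a sum without cancellation, $\rho_m(\sum_ju_j)$ is an $S_m$-definable function of the $\rho_m(u_j)$.}

\begin{prop}\label{poly}
Suppose $R_m$ is \NIPn{}. For every formula $\theta$ of $S_m$ and all polynomials $f_1,\dots,f_l$ over $K$, the following formula is \NIPn{}:
\begin{equation}\label{form}
\theta\bigl(\rho_m(f_1(x)),\dots,\rho_m(f_l(x))\bigr).
\end{equation}
\end{prop}

\begin{proof}
Distribute the variables as $x=(x_0,\dots,x_n)$. Apply Proposition~\ref{nocancel} to the $f_i$, with $V_s$ the polynomials in $x_s$ up to a suitable degree. On large sub-boxes, each $\rho_m(f_i(x))$ is a fixed $S_m$-definable function of the constants $\rho_m(\alpha_{i,j_0,\dots,j_n})$ and the $\rho_m(\ell_{s,j}(x_s))$. These form a split tuple, so Lemma~\ref{test} applies.
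\end{proof}

\begin{fact}\label{QE}
Quantifiers over the field sort can be eliminated in the following cases.
\begin{enumerate}[label=(\roman*)]
\item Henselian fields of characteristic $0$, with sorts $\RV_m=K/(1+m\fm)$ for $m\geq1$. These carry multiplication, the image $\oplus$ of the graph of addition, the natural maps, and any further structure \cite[Prop.~4.3]{Flenner}.
\item AMK fields of any characteristic, with sorts $K,k,\Gamma$ and an angular component map \cite[Cor.~4.6]{HH}. This builds on \cite{Kuhlmann}.
\item Non-trivially valued SAMK fields of characteristic $p$ and any imperfection degree, with sorts $K,k,\Gamma$, an angular component map and the $\lambda$-functions \cite[Thm.~1.2]{SM1}.
\end{enumerate}
\end{fact}

It is enough to test \NIPn{} on parameter-free formulas with free variables in $K$, since the other sorts are images of subsets of $K$. In cases (ii) and (iii) we use $\ac_1$ as angular component. Every such formula then has the form \eqref{form} with $m=1$, where the $f_i$ are polynomials in case (ii), and terms in the ring operations and $\lambda$-functions in case (iii).

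In case (i), assume that $v$ is finitely ramified or of equicharacteristic $0$, and allow additional structure on $k$. The map $\rho_m$ identifies $\RV_m\setminus\{0\}$ with $R_m^\times\times\Gamma$. Three elements $u_1,u_2,u_3$, not all zero and of least value $\gamma$, have classes related by $\oplus$ exactly when $[t^{-\gamma}(u_1+u_2-u_3)]=0$. By \eqref{sum}, $\RV_m$ is therefore interpretable in $S_m$, and so is $\RV_{m'}$ for each $m'$ dividing $m$. A formula mentions finitely many sorts, so it has the form \eqref{form} for some $m$, with polynomials $f_i$.

In equicharacteristic $0$ every $R_m$ is $k$. Proposition~\ref{poly} now gives two cases of transfer.

\begin{cor}\label{easy}
Let $(K,v)$ be henselian with \NIPn{} residue field. If it is AMK, it is \NIPn{}. In equicharacteristic $0$ the same holds with any \NIPn{} structure on $k$.\qed
\end{cor}

\subsection{Split \texorpdfstring{$p$}{p}-independent coordinates}

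One more lemma accounts for imperfection, both of $K$ and of $k$. Let $R$ be a local ring with maximal ideal $pR$, for instance a field of characteristic $p$. We call a tuple from $R$ $p$-independent if its residue is, and write $\dim$ for the corresponding dimension.

\begin{lem}\label{sunflower}
Let $x=(x_0,\dots,x_n)$ range over $R^d$. On large sub-boxes there are $e\leq d^2+d$ and a split function $(b,y,z)$ such that, at every point, $b\in R^e$ is $p$-independent and
\begin{equation}\label{coord}
x=\sum_{\mu\in\{0,\dots,p-1\}^e}y_\mu^p\,b^\mu+pz .
\end{equation}
Here $y_\mu,z\in R^d$, and the equation is read componentwise.
\end{lem}

\begin{proof}
Start with a box of side at least $2M(2M^n)^d$. We maintain a finite set $B\subseteq R$ and integers $d_s$ such that $\dim(a/B)\leq d_s$ for all $a\in A_s$. Initially $B=\emptyset$ and $d_s=|x_s|$. Try to choose $M$-element sets $A'_s\subseteq A_s$, for $s=0,\dots,n$ in turn, so that
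\begin{equation}\label{indep}
\dim(a_s/Ba_0\dots a_{s-1})=d_s\qquad\text{for all }a_0\in A'_0,\dots,a_s\in A'_s .
\end{equation}
Suppose this fails at step $s$. Then at least half of the elements of $A_s$ have dimension less than $d_s$ over $B$ and one of the at most $M^n$ tuples $(a_0,\dots,a_{s-1})$. A single tuple serves for at least $|A_s|/(2M^n)$ of them. Keep only these elements in $A_s$, add the tuple to $B$, lower $d_s$ by one, and start again. There are at most $d$ failures, so each $A_s$ always has at least $2M$ elements. We end with \eqref{indep} for all $s$, and with $|B|\leq d^2$.

Now $\dim(a/B)=d_s$ for all $a\in A'_s$. Choose a basis $b_*$ of $B$ and, for each $a\in A'_s$, a basis $b_s(a)$ of $a$ over $B$. By \eqref{indep}, the tuple $b=(b_*,b_0(a_0),\dots,b_n(a_n))$ is always $p$-independent. Modulo $p$, the tuple $a_s$ lies in the closure of $b_*$ and $b_s(a_s)$. So it can be written as in \eqref{coord} using only monomials in these, with coefficients chosen in terms of $a_s$ alone.
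\end{proof}

\section{The classification}

\subsection{SAMK fields}

\begin{prop}\label{samk}
A non-trivially valued SAMK field of characteristic $p$ with \NIPn{} residue field is \NIPn{}.
\end{prop}

\begin{proof}
Call a function \emph{piecewise rational} if it is given by rational functions over $\mathbb F_p$ on finitely many pieces, each defined by polynomial equations and inequations over $\mathbb F_p$. Such functions are closed under composition. Consider formulas $\phi(x)$ of the form \eqref{form}, with $m=1$, whose terms $f_i$ are built from piecewise rational functions and $\lambda$-functions. By Fact~\ref{QE}(iii) it suffices to show that these are \NIPn{}. We use induction on the number of occurrences of $\lambda$-functions.

If there are none, the $f_i$ can be replaced by polynomials, because $\rho_1$ is multiplicative and detects $0$. Proposition~\ref{poly} then applies.

Otherwise take an innermost occurrence $\lambda(g(x))$, so that $g$ is a tuple of piecewise rational functions. Fix $e$ and substitute $x=\sum_\mu y_\mu^pb^\mu$. We claim that, for $p$-independent $b\in K^e$, the value $\lambda(g(x))$ is given by a piecewise rational function $G_e(b,y)$.

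Indeed, in $K^p(b)$ the coordinates of a sum or product are polynomials in $b$ and the coordinates of the arguments. The coordinates of $1/w$ are those of $w^{p-1}$ divided by $w$. So all monomials in the entries of $g(x)$ have coordinates that are piecewise rational in $(b,y)$. For elements $w,w_i$ of $K^p(b)$, an equation $\sum_iu_i^pw_i=w$ in unknowns $u_i\in K$ is equivalent to the linear system $\sum_iu_iw_{i,\mu}=w_\mu$ on coordinates. The case distinction in the definition of $\lambda$ is thus decided by the vanishing of minors, and its value is given by Cramer's rule. This proves the claim.

Let $\phi_e(b,y)$ be obtained from $\phi$ by replacing this occurrence by $G_e(b,y)$, and $x$ everywhere else by $\sum_\mu y_\mu^pb^\mu$. By induction $\phi_e$ is \NIPn{}. For any distribution of $x$, Lemma~\ref{sunflower} with $R=K$ shows that on large sub-boxes $\phi(x)$ is equivalent to $\phi_e(b,y)$, with $e$ bounded and $(b,y)$ split. We conclude by Lemma~\ref{test}.
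\end{proof}

\subsection{Finitely ramified fields}

The next proof uses the classical lifting of automorphisms to Cohen rings, which also underlies the treatment of this case in \cite{AJ}.

\begin{lem}\label{cohen}
Let $C$ be a local ring of characteristic $p^h$ with maximal ideal $pC$. If its residue field $k$, possibly with additional structure, is \NIPn{}, then so is $C$.
\end{lem}

\begin{proof}
For $h=1$ we have $C=k$. Let $h\geq2$, so that $C'=C/p^{h-1}C$ is \NIPn{} by induction. Work in a monster model, in which $C'$ is also homogeneous. Fix $e$. We claim that, for $p$-independent $b\in C^e$, the type of $x=\sum_\mu y_\mu^pb^\mu+pz$ in $C$ is determined by the type of the image of $(b,y,z)$ in $C'$.

Let $\sigma$ be an automorphism of $C'$ sending the image of $(b,y,z)$ to that of $(b',y',z')$. The ring $C$ is flat over $\mathbb Z/p^h$, and $k$ is separable over $\mathbb F_p$. So $C$ is formally smooth over $\mathbb Z/p^h$ \cite[Thms.~26.9 and 28.10]{Mat}, and $\sigma$ lifts to an endomorphism $\tau$ of $C$. This is an automorphism, since it is bijective on each $p^iC/p^{i+1}C\cong k$.

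Write $b'=\tau(b)+p^{h-1}w$. As $b'$ is $p$-independent, some derivation $\partial$ of $k$ sends the residue of $b'$ to that of $w$. The map $a\mapsto a+p^{h-1}\partial\overline a$ is an automorphism of $C$ that is trivial on $C'$. Composing with it, we may assume $\tau(b)=b'$. The elements $y_\mu^p$ and $pz$ depend only on $y_\mu$ and $z$ modulo $p^{h-1}$. Hence $\tau(x)=\sum_\mu(y'_\mu)^p(b')^\mu+pz'$, which proves the claim.

Let $\phi(x)$ be a formula of $C$. By the claim and compactness, there is a formula $\theta_e$ of $C'$ such that, for $p$-independent $b\in C^e$,
\[
\phi\Bigl(\sum_\mu y_\mu^pb^\mu+pz\Bigr)\iff\theta_e\bigl((b,y,z)\bmod p^{h-1}\bigr).
\]
Lemmas~\ref{sunflower} and~\ref{test} show that $\phi$ is \NIPn{}.
\end{proof}

\begin{prop}\label{finram}
Let $(K,v)$ be henselian and finitely ramified. If $k$, possibly with additional structure, is \NIPn{}, then so is $(K,v)$.
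\end{prop}

\begin{proof}
By Fact~\ref{QE}(i) and Proposition~\ref{poly}, it is enough to show that each $R_m$ is \NIPn{}. This ring is local, and its maximal ideal is generated by a nilpotent element $\pi$. By Cohen's structure theorem \cite[Thm.~29.3]{Mat}, it has a subring $C$ as in Lemma~\ref{cohen} with the same residue field. Then $R_m=C[\pi]$ is a finite module over the noetherian ring $C$. A finite presentation and the structure constants of multiplication interpret $R_m$, with its residue map, in $C$.
\end{proof}

\subsection{The algebraic conditions are necessary}

We follow the plan of \cite{AS} and \cite{AJ}. The first lemma is due to Kaplan, Scanlon and Wagner \cite{KSW} and Hempel \cite{Hempel} when $w$ is trivial, and to Boissonneau \cite{AS} in general. The computation is a variant of the explicit approach of Bays \cite{Bays}.

\begin{lem}\label{ASlift}
Let $K$ be a \NIPn{} field, and $w$ a henselian valuation on $K$, possibly trivial. If $F=k_w$ is infinite of characteristic $p$, it is separably $p$-closed.
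\end{lem}

\begin{proof}
Otherwise some finite extension of $F$ has a cyclic extension of degree $p$. Finite extensions of $K$ are henselian and \NIPn{}, so we may assume that $\wp(F)\neq F$, where $\wp(u)=u^p-u$.

Fix $N$ and put $r=N^n$. Choose $z\in F$ with $z,z^p,\dots,z^{p^{r-1}}$ distinct, and put $u=z^{p^{r-1}}$. The elements $u_j=u^{1/p^j}$, for $0\leq j<r$, are distinct and lie in $F$. Given any $\beta_0,\dots,\beta_{r-1}\in F$, solve the Vandermonde system $\sum_ju_j^i\xi_j=\beta_i$, $0\leq i<r$, and put $a=\sum_j\xi_j^{p^j}$. Then
\[
au^i=\sum_j(u_j^i\xi_j)^{p^j}\equiv\beta_i\pmod{\wp(F)} .
\]
So we can prescribe freely which of the $au^i$ lie in $\wp(F)$. Writing $i$ in base $N$ expresses $u^i$ as the product of the $u^{i_sN^{s-1}}$, $1\leq s\leq n$. Thus the relation $x_0x_1\cdots x_n\in\wp(F)$ has \IPn{}. By Hensel's lemma, an element of the valuation ring of $w$ lies in $\wp(K)$ exactly when its residue lies in $\wp(F)$. Lifting the witnesses shows that $x_0x_1\cdots x_n\in\wp(K)$ has \IPn{}, a contradiction.
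\end{proof}

\begin{rem}\label{convention}
In \cite{Chips}, the Kaplansky condition on $k$ is stated as being perfect and Artin--Schreier closed. Such a field is infinite, so if it is \NIPn{} it is $p$-closed by Lemma~\ref{ASlift}. The two conventions therefore give the same Theorem~\ref{main}.
\end{rem}

\begin{lem}\label{coarse}
Let $K$ be a \NIPn{} field, $v$ a henselian valuation on $K$, and $w$ a proper coarsening of $v$ with residue characteristic $p$. Then $(k_w,\overline v)$ is SAMK. In particular $k$ is $p$-closed.
\end{lem}

\begin{proof}
The field $k_w$ is non-trivially valued, hence infinite, hence separably $p$-closed. By Ostrowski's lemma its finite immediate extensions have $p$-power degree, so no proper one is separable. If some value $\overline v(a)$ were not divisible by $p$, then $X^p-bX-a$ would be separable and irreducible for $b\neq0$ of large value. Finally, a monic irreducible polynomial over $k$ has a monic lift to $k_w$ with nonzero linear coefficient. This lift is irreducible and separable, so its degree is prime to $p$. Hence $k$ is $p$-closed.
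\end{proof}

We use some standard facts on henselian fields; see \cite{AK,AJ}. Being defectless is a first-order property. It implies algebraic maximality, and holds for maximal fields and in residue characteristic $0$. A composition of valuations is defectless exactly when its components are. If $(K,v)$ is $\aleph_1$-saturated of mixed characteristic, then $(k_0,\overline{v_p})$ is maximal, with value group $\mathbb Z$ or $\mathbb R$.

\begin{prop}\label{necessary}
If $(K,v)$ is henselian and the field $K$ is \NIPn{}, then condition (2) of Theorem~\ref{main} holds.
\end{prop}

\begin{proof}
In equicharacteristic $0$ this is automatic. In equicharacteristic $p$, apply Lemma~\ref{coarse} with $w$ trivial. In mixed characteristic, the same lemma shows that $(k_p,\overline v)$ is trivially valued or SAMK. So (b) holds if $v_p$ is finitely ramified.

Assume that it is not, so that $\Delta_0/\Delta_p$ is dense. To obtain (c), it suffices to show that $v$ is defectless, that $k$ is $p$-closed, and that every element of $[0,v(p)]$ is divisible by $p$. These properties are first-order, and $\Delta_0/\Delta_p$ can only grow in an elementary extension. So we may assume that $(K,v)$ is $\aleph_1$-saturated. Then $(k_0,\overline{v_p})$ is defectless with value group $\mathbb R$.

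An $\aleph_1$-saturated elementary extension of $(K,v_p)$ has positive values that are infinitesimal relative to the value of $p$. Its valuation therefore has a proper coarsening of residue characteristic $p$. By Lemma~\ref{coarse} its residue field is $p$-closed, and hence so is $k_p$. It follows that $k$ is $p$-closed, that $\Delta_p$ is $p$-divisible, and, by Ostrowski's lemma, that $(k_p,\overline v)$ is defectless. Thus $\Delta_0$ is $p$-divisible, and $v$ is a composition of three defectless valuations.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
If $(K,v)$ is \NIPn{}, then so is the interpretable field $k$, and (2) holds by Proposition~\ref{necessary}.

Conversely, assume (1) and (2). In case (a), a trivially valued field is just $k$. Otherwise apply Corollary~\ref{easy} in characteristic $0$, and Proposition~\ref{samk} in characteristic $p$.

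In case (b), $(k_p,\overline v)$ is \NIPn{} by case (a). Apply Proposition~\ref{finram} to $(K,v_p)$, with $\overline v$ as additional structure on its residue field. The resulting \NIPn{} structure defines $v$.

In case (c), $(k_0,\overline v)$ is \NIPn{} by the first part of Corollary~\ref{easy}. Apply the second part to $(K,v_0)$, again with $\overline v$ as additional structure. This structure defines $v$, so $(K,v)$ is \NIPn{}.
\end{proof}

\end{document}
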